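\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\n}{\mathbf n}
\newcommand{\Rot}{\mathsf O}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Unique sky localization with two gravitational-wave detectors\\
and reconstruction of the spin-2 polarization modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The L2D+PMR procedure, which has been applied to GW190521, aims to localize a
source and reconstruct its polarization modes with two detectors and no
waveform templates. Its mono-component chirp form leaves the position on the
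delay ring undetermined. We prove that a second component removes this
degeneracy. Two separated multipole components of different ellipticity, with
unknown orders and arbitrary time dependence, determine the direction and both
spin-2 modes of almost every source. This holds for every terrestrial pair of
L-shaped detectors at distinct, non-antipodal sites, apart from two
mirror-symmetric arrangements, where it fails. It holds in particular for
LIGO. For quadrupole components the direction is a root of an explicit quartic.
We construct confidence regions that are valid at every signal-to-noise ratio
$\rho$ and have expected area $O(\rho^{-2})$, whereas with one component the
area is at least of order $\rho^{-1}$. We also obtain a two-detector test for
modes of spin 0 or 1.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The L2D+PMR procedure of \citet{M25a} addresses an attractive problem: to find
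the direction of a gravitational wave (GW), and its two polarization modes
(PMs), from two observatories and without a detailed source model.
\citet{M25b} applied it to GW190521 \citep{Abbott20}. Using the LIGO strains
and the Virgo time delay, that article reported a region of 250\,deg$^2$,
reconstructed the PMs, and interpreted a noise-like residual as evidence
against modes of other spin. The procedure has since been described as solving
the two-detector inverse problem for generic chirps \citep{M26}. Its support
consists of examples, and uniqueness of the solution was not established.

Some hypothesis on the wave is unavoidable, since two arbitrary PMs can
reproduce any two records from almost any direction. For this reason the
waveform-independent solution of \citet{GT89} uses three detectors. With two,
Bayesian methods weight the delay ring by means of templates and priors
\citep{SP16}, and the typical outcome is still an arc or a ring \citep{LVK26}.
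The effect of precession and higher multipoles on two-detector sky maps has
been studied numerically, within particular waveform families
\citep{Raymond09,Green21,Iacovelli26}. The closest analytic works treat the
extrinsic degeneracies of the dominant mode \citep{RF14,Marsat21} or estimate
parameters from template harmonics \citep{Fairhurst23}.

Here we show that the angular structure of multipole radiation is enough,
with no knowledge of amplitudes or phase evolutions. Our main result,
Theorem~\ref{th:main}, is that two separated components of different
ellipticity determine a single direction for almost every source. For the two
leading harmonics of a precessing binary, and for the $(2,2)$ and $(2,1)$ modes
of a non-precessing one, the solution is in closed form. One component is never
enough, and we identify exactly the detector arrangements for which uniqueness
fails. To our knowledge, neither the uniqueness theorem nor the closed form has
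been given before. All results are analytic; we analyze no strain data.

Sections~\ref{sec:basic} and \ref{sec:ratios} set up the response and the
observables. Section~\ref{sec:one} treats the mono-component form, and
section~\ref{sec:loc} proves the localization theorems. Noise enters in
section~\ref{sec:noise}. The PMs are reconstructed in section~\ref{sec:pm}, and
modes of other spin are tested in section~\ref{sec:test}. We return to GW190521
in section~\ref{sec:final}.

\section{The two records in terms of spin-2 components}\label{sec:basic}

\subsection{Response of the pair of detectors}

Call the detectors $H$ and $L$. We consider short transients in the
long-wavelength limit, so that the pattern functions are constant. Let the $z$
axis point from $L$ to $H$, and let $T$ be the light travel time between them.
A source in direction $\n$ has delay $\tau=-Tn_z$ and produces the signals
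\begin{equation}\label{eq:resp}
\begin{pmatrix}s_H(t+\tau)\\ s_L(t)\end{pmatrix}
=F(\n,\psi)\begin{pmatrix}s_+(t)\\ s_\times(t)\end{pmatrix},
\qquad
F=\begin{pmatrix}F_{+H}&F_{\times H}\\ F_{+L}&F_{\times L}\end{pmatrix}.
\end{equation}
The frame angle enters through $F(\n,\psi)=F(\n,0)\Rot(2\psi)$, where $\Rot$ is
a plane rotation. If $D_X$ is the tensor of detector $X$ and
$(\mathbf e_1,\mathbf e_2,\n)$ is the right-handed polarization frame, then
\[
\mathcal F_X\equiv F_{+X}+iF_{\times X}
=(\mathbf e_1+i\mathbf e_2)\cdot D_X\cdot(\mathbf e_1+i\mathbf e_2).
\]

We label directions by the stereographic coordinate $w=(n_x+in_y)/(1+n_z)$. The
delay rings are then the circles $|w|=\text{const}$, and the antipode of $w$ is
$-1/\bar w$. The null vector
\[
\mathbf e(w)=\big(1-w^2,\ i(1+w^2),\ -2w\big)
\]
is a complex multiple of $\mathbf e_1+i\mathbf e_2$. Hence
\begin{equation}\label{eq:R}
R\equiv\frac{\mathcal F_H}{\mathcal F_L}=\frac{P_H(w)}{P_L(w)},
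\qquad P_X(w)=\mathbf e(w)\cdot D_X\cdot\mathbf e(w),
\end{equation}
is a rational function on the sky, independent of $\psi$. It satisfies
$R(-\n)=\overline{R(\n)}$. Since
$\det F=-\im(\mathcal F_H\bar{\mathcal F}_L)$, the matrix $F$ is invertible
exactly when $P_L\ne0$ and $R$ is not real.

We take two horizontal L-shaped detectors on a spherical Earth, separated by a
central angle $0<\beta<\pi$. Put $\mu=\sin(\beta/2)$ and $k=\cos(\beta/2)$, and
let $\mathbf y$ be normal to the great circle through the sites. The tangents
to this circle are $\mathbf t_X=k\mathbf z\pm\mu\mathbf x$, with the upper sign
for $H$ throughout. If the first arm of $X$ makes an angle $\sigma_X$ with
$\mathbf t_X$, then
\[
2D_X=\sC_X(\mathbf t_X\mathbf t_X-\mathbf y\mathbf y)
+\sS_X(\mathbf t_X\mathbf y+\mathbf y\mathbf t_X),
\qquad \sC_X=\cos2\sigma_X,\quad \sS_X=\sin2\sigma_X .
\]
Substitution gives
\begin{equation}\label{eq:P}
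\begin{gathered}
2P_X=a_X-4kb_Xw+6k^2\sC_Xw^2+4k\bar b_Xw^3+\bar a_Xw^4,\\
a_X=(1+\mu^2)\sC_X\pm2i\mu\sS_X\neq0,\qquad b_X=\pm\mu\sC_X+i\sS_X\neq0 .
\end{gathered}
\end{equation}
We will need the identities
\begin{align}
\im(a_H\bar a_L)&=2\mu(1+\mu^2)\sin2(\sigma_H+\sigma_L),\label{eq:id1}\\
b_Ha_L-a_Hb_L&=2\mu\big[(1+\mu^2)\sC_H\sC_L+2\sS_H\sS_L\big]
+i(1+3\mu^2)\sin2(\sigma_H-\sigma_L).\label{eq:id2}
\end{align}
If the imaginary part of \eqref{eq:id2} vanishes, then $(\sC_L,\sS_L)$ equals
$(\sC_H,\sS_H)$ up to an overall sign, and the real part does not vanish.
Therefore
\begin{equation}\label{eq:Rp}
R'(0)=-4k\,(b_Ha_L-a_Hb_L)/a_L^2\neq0 .
\end{equation}
In particular $R$ is not constant, and $F$ is invertible for almost every $\n$.

An L-shaped detector is blind to both modes only along the two lines that
bisect its arms. The two detector planes share only the direction $\mathbf y$.
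Thus $P_H$ and $P_L$ are coprime, and $R$ has degree four, unless
$\sC_H=\sC_L=0$.

We call the pair \emph{mirror symmetric} if $\sS_H=\sS_L=0$ or
$\sC_H=\sC_L=0$. This means that both detectors have an arm, or both have a
bisector, along the great circle. For LIGO, the site geometry
\citep{Althouse01} gives $\beta\approx27^\circ$, $\sigma_H\approx28^\circ$ and
$\sigma_L\approx-62^\circ$. That pair is not mirror symmetric, and it has
$|\sin2(\sigma_H+\sigma_L)|\approx0.9$.

\subsection{Components and multipoles}

A \emph{component} is a contribution to the wave which, in some polarization
frame, has the form
\begin{equation}\label{eq:comp}
s_+=\re u(t),\qquad s_\times=\re\big(i\varepsilon u(t)\big).
\end{equation}
Here $u$ is an arbitrary nonzero square-integrable function with only positive
frequencies, and the real constant $\varepsilon$ is the ellipticity. The
component is \emph{regular} if it is not linearly polarized, that is, if
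$0<|\varepsilon|<\infty$. We then write $x=\log|\varepsilon|$. The sign of
$\varepsilon$ will play no role. Two components are \emph{coaxial} if
\eqref{eq:comp} holds for both in the same frame.

Multipoles about a fixed axis give coaxial components. Let $\theta$ be the
angle between that axis and the line of sight, and let
$d_\pm=d^{\,\ell}_{m,\pm2}(\theta)$ be Wigner functions, with $\ell\ge2$ and
$1\le m\le\ell$. In the frame adapted to the axis, the modes $(\ell,\pm m)$
contribute $Ud_++\bar Ud_-$ to $s_+-is_\times$ for a mass multipole, and
$Ud_+-\bar Ud_-$ for a current multipole \citep{Thorne80}. When $U(t)$ has
frequencies of one sign we obtain a \emph{multipole component}. Up to sign,
\begin{equation}\label{eq:eps}
\varepsilon^{\rm mass}_{\ell m}=\frac{d_+-d_-}{d_++d_-},\qquad
\varepsilon^{\rm cur}_{\ell m}=\frac{d_++d_-}{d_+-d_-}.
\end{equation}
With $c=|\cos\theta|$ one finds
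\begin{equation}\label{eq:quad}
|\varepsilon^{\rm mass}_{22}|=\frac{2c}{1+c^2},\qquad
|\varepsilon^{\rm mass}_{21}|=\frac1c,\qquad
|\varepsilon^{\rm cur}_{21}|=c .
\end{equation}
The first two values belong to the two leading harmonics of a binary precessing
about a fixed axis, for any opening angle
\citep[eqs.~13 and 14]{Fairhurst20}. The first and third belong to the $(2,2)$
and $(2,1)$ modes of a non-precessing binary. All co-rotating mass multipoles
with $\ell=m$ have the same ellipticity, so together they form a single
component.

A \emph{multipole pair} consists of two regular multipole components about the
same axis.

\begin{lemma}\label{le:count}
Fix $d>0$ and $r\ge0$. Among the values $(x_1,x_2)$ taken by all multipole
pairs, only countably many have $|x_1-x_2|=d$, and only countably many have
$|x_1|=r$.
\end{lemma}

\begin{proof}
The quotient $d_-/d_+$ equals $\tan^{\,m+2-|m-2|}(\theta/2)$ times a quotient
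of Jacobi polynomials in $\cos\theta$ that is finite and nonzero at $\theta=0$.
The exponent is 2 or 4. So each function \eqref{eq:eps} is a nonconstant
rational function of $\cos\theta$, equal to 1 at $\theta=0$. It follows that
the equations $(\varepsilon_1/\varepsilon_2)^2=e^{\pm2d}$ and
$\varepsilon_1^2=e^{\pm2r}$ each have finitely many solutions. There are
countably many choices of orders and types.
\end{proof}

We call two components \emph{separated} if the contribution of each to both
records is known, for instance because they occupy distinct time-frequency
tracks. An alternative explanation must then reproduce each contribution. The
wave may contain other, arbitrary, contributions as well.

\section{Time delay and amplitude ratios}\label{sec:ratios}

Let $F$ be invertible, and let $h_X$ be the analytic signal of the record of one
regular component. By \eqref{eq:resp} and \eqref{eq:comp},
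\[
h_H(t+\tau)=f_Hu(t),\qquad h_L(t)=f_Lu(t),\qquad f=F\,(1,i\varepsilon)^{T}.
\]
The ratio $f_H/f_L$ is not real. The spectra obey
$\tilde h_H(\nu)/\tilde h_L(\nu)=(f_H/f_L)e^{-2\pi i\nu\tau}$ on a set of
positive measure, which determines both $\tau$ and $f_H/f_L$. Any other
component with the same records has the same nonreal ratio. It is therefore
also regular, and its response matrix is invertible.

Write $[z]$ for whichever of $z,\bar z$ lies in the upper half-plane
$\mathbb H$. We give $\mathbb H$ its hyperbolic distance,
\[
\cosh\dist(z,z')=1+\frac{|z-z'|^2}{2\im z\,\im z'} .
\]
It is classical in optics that a linear instrument acts on polarization ratios
by a M\"obius map \citep{AB77}. Here that map has real coefficients, with the
following consequence.

\begin{lemma}\label{le:geo}
The ratios $z_j=[f_{jH}/f_{jL}]$ of regular coaxial components lie on a
unit-speed geodesic $\gamma$ of $\mathbb H$, with
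\begin{equation}\label{eq:geo}
z_j=\gamma(x_j),\qquad z_0\equiv[R(\n)]=\gamma(0).
\end{equation}
Changing $\psi$ by $\Delta\psi$ turns $\gamma$ about $z_0$ through an angle of
size $4|\Delta\psi|$.
\end{lemma}

\begin{proof}
Let $M(\zeta)=(F_{+H}+F_{\times H}\zeta)/(F_{+L}+F_{\times L}\zeta)$. Its
coefficients are real, so $\zeta\mapsto[M(\zeta)]$ is an isometry of
$\mathbb H$ and $[M(\bar\zeta)]=[M(\zeta)]$. Take $\gamma(x)=[M(ie^x)]$. The
matrix $\Rot(2\Delta\psi)$ acts on $\zeta$ as a hyperbolic rotation about $i$
through twice its own angle.
\end{proof}

We also record a finiteness property of the delay ring.

\begin{lemma}\label{le:ring}
Consider a hyperbolic circle that does not pass through $z_0=[R(\n)]$. Only
finitely many $\n'$ on the delay ring of $\n$ have $[R(\n')]$ on that circle.
\end{lemma}

\begin{proof}
The circle is a Euclidean circle $|z-p|=r$ contained in $\mathbb H$. The
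condition reads $|P_H-pP_L|^2=r^2|P_L|^2$, or the same with $\bar p$. On the
ring, each equation is a trigonometric polynomial equation in $\arg w$. Each
fails at $\n$, so each has finitely many solutions.
\end{proof}

\section{Limits of a mono-component chirp form}\label{sec:one}

L2D+PMR fits the aligned signals by
$B_{+X}\,g\cos\Phi+B_{\times X}\,g\sin\Phi$, where the chirp phase $\Phi(t)$
contains an adjustable constant $\phi_f$. It locates the source at common zeros
of
\[
C_+=B_{+H}F_{+L}-B_{+L}F_{+H},\qquad
C_\times=B_{\times H}F_{\times L}-B_{\times L}F_{\times H}.
\]
Arrange the coefficients in a matrix $B$, as for $F$. Shifting $\phi_f$ by
$\phi$ and replacing $B$ by $B\Rot(-\phi)$ leaves the fitted signals unchanged.
\citet{M25a} notes this degeneracy of the fit.

It has a strong consequence. Take any $\n$ with invertible $F$. The singular
value decomposition, with signed singular values, gives
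\[
F(\n,0)^{-1}B=\Rot(2\psi)\diag(A_+,A_\times)\,\Rot(\phi)
\]
for some $\psi$ and $\phi$. Then $B\Rot(-\phi)=F(\n,\psi)\diag(A_+,A_\times)$,
so that $C_+=C_\times=0$. \emph{Every such direction solves the localization
equations with exactly the same fitted signals.} The fit therefore cannot
select a point of the delay ring.

No other treatment of one component avoids this. From now on the noises are
stationary, Gaussian and independent, with known spectra. Let $\rho_H$ be the
signal-to-noise ratio (SNR) in $H$. Let $\bar\nu$ and $\sigma_\nu$ be the mean
and standard deviation of frequency under the noise-weighted signal power in
$H$, as in \citet{Fairhurst09}.

\begin{theorem}\label{th:one}
Let a sky region $\mathcal C$ contain the true direction with probability at
least $1-\alpha$ for every one-component wave. For a given such wave, let
$W\ge\rho_H\sigma_\nu$ satisfy $(1-\alpha)/(\sqrt{2\pi}\,W)\le T-|\tau|$. Then
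the expected area in steradians obeys
\begin{equation}\label{eq:lower}
\mathbb E|\mathcal C|\ \ge\ \frac{\sqrt{2\pi}\,(1-\alpha)^2}{TW}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\n'$ have invertible response and delay $\tau+\delta$. Every nonzero vector
of $\mathbb C^2$ is a complex multiple of some
$\Rot(2\psi')(1,i\varepsilon')^T$. Apply this to
$F(\n',0)^{-1}(e^{2\pi i\bar\nu\delta}f_H,f_L)^T$. We obtain a one-component
wave from $\n'$ with the same $L$ record, and with the $H$ spectrum multiplied
by $e^{-2\pi i(\nu-\bar\nu)\delta}$.

In the noise-weighted norm the two signals differ by at most $2\pi W|\delta|$.
The two Gaussian laws therefore differ by at most $\sqrt{2\pi}\,W|\delta|$ in
total variation. Under the true wave,
\[
\Pr(\n'\in\mathcal C)\ge1-\alpha-\sqrt{2\pi}\,W|\delta| .
\]
The expected area is the integral of this probability over the sky
\citep{Pratt61}. The band $d\delta$ has area $2\pi\,d\delta/T$, and integrating
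the positive part of the bound gives \eqref{eq:lower}.
\end{proof}

For scale, take the LIGO value $T=10$\,ms and an idealization of GW190521: one
component confined to 30--80\,Hz, with $\rho_H\le14.3$ and $\tau=-1.77$\,ms.
Then $\sigma_\nu\le25$\,Hz, and \eqref{eq:lower} exceeds 1800\,deg$^2$ at
$\alpha=0.1$. The bound concerns two detectors and coverage for every source.
It does not apply to regions that use Virgo or that average over a prior.

\section{Localization with two detectors}\label{sec:loc}

There are two steps: the components determine $z_0$, and $(\tau,z_0)$ determines
$\n$. We begin with the second, which involves only the detectors.

\subsection{From the response ratio to the direction}

\begin{theorem}\label{th:sky}
If the pair is not mirror symmetric, there is a set $\Sigma$ of zero area,
depending only on the detectors, with the following property. For
$\n\notin\Sigma$, the matrix $F$ is invertible, $R$ is locally invertible at
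$\n$, and no other direction has the same values of $\tau$ and $[R]$.

If the pair is mirror symmetric, every wave gives the same records as a wave
from the direction reflected in the plane of the great circle.
\end{theorem}

\begin{proof}
For a mirror-symmetric pair, the reflection $\mathbf y\to-\mathbf y$ preserves
$\tau$ and multiplies $D_H$ and $D_L$ by the same sign. The reflected wave,
multiplied by that sign, gives the same records.

Now suppose the pair is not mirror symmetric. Put in $\Sigma$ the null set
$\det F=0$. Add the finitely many $w$ for which $R(w)$ is a critical value of
$R$ or equals $R(0)$ or $R(\infty)$. Cover the rest of the sky by countably many
discs on which the four solutions of $R(w')=R(w)$ are distinct, nonvanishing
holomorphic functions $g_1(w)=w$, $g_2(w)$, $g_3(w)$, $g_4(w)$. The solutions of
$R(w')=\overline{R(w)}$ are their antipodes $-1/\overline{g_j(w)}$.

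Equal delays mean $|w'|=|w|$. A second direction with the same $\tau$ and $[R]$
thus requires
\[
|g_j(w)/w|=1\ \text{ for some } j\ge2,\qquad\text{or}\qquad
|w\,g_j(w)|=1\ \text{ for some } j\ge1 .
\]
A nonconstant holomorphic function has modulus one only on a null set, which we
add to $\Sigma$. It remains to exclude that one of these functions is a constant
of modulus one. By analytic continuation, that would give one of the identities
\begin{equation}\label{eq:sym}
R(e^{i\eta}w)\equiv R(w)\ \text{ with } e^{i\eta}\ne1,
\qquad\text{or}\qquad
R(e^{i\eta}\bar w)\equiv\overline{R(w)} .
\end{equation}
The first contradicts \eqref{eq:Rp}.

The second makes $R(0)=a_H/a_L$ real, so $\sin2(\sigma_H+\sigma_L)=0$ by
\eqref{eq:id1}. Changing the sign of $D_L$ preserves the identity, so we may
assume $(\sC_H,\sS_H)=(\sC,\sS)$ and $(\sC_L,\sS_L)=(\sC,-\sS)$. Both $\sC$ and
$\sS$ are nonzero, because the pair is not mirror symmetric. Now $a_H=a_L=a$
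and $b_H=-b_L=b$, and
\[
\frac{R-1}{R+1}=\frac{-4k\,(bw-\bar bw^3)}{a+6k^2\sC w^2+\bar aw^4}
\]
is in lowest terms, since $P_H$ and $P_L$ are coprime. By \eqref{eq:sym}, the
operation $p(w)\mapsto\overline{p(e^{i\eta}\bar w)}$ multiplies numerator and
denominator by a common constant. The coefficients of $1$ and $w^2$ give
$e^{2i\eta}=a/\bar a$. Those of $w$ and $w^3$ give $e^{2i\eta}=b^2/\bar b^2$.
Hence $b^2\bar a$ is real. But \eqref{eq:P} gives
$\im(b^2\bar a)=2\mu\sS\neq0$, a contradiction.
\end{proof}

For LIGO, the identities \eqref{eq:sym} are already excluded by $R'(0)\ne0$ and
$\im R(0)\ne0$. These conditions survive small changes of the detector tensors,
so an exactly spherical Earth is not essential.

\subsection{From two components to the direction}

\begin{theorem}\label{th:main}
Let the detector pair not be mirror symmetric, and let $\n\notin\Sigma$. Suppose
the wave contains a separated multipole pair with
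$|\varepsilon_1|\ne|\varepsilon_2|$, and put $d=\dist(z_1,z_2)$.

\emph{(a)} For given multipoles and inclination, and for all but countably many
$\psi$, no multipole pair from another direction gives the same records,
whatever its orders, types, axis and time dependence.

\emph{(b)} Suppose component 2 is known to be the mass $(2,2)$ multipole, and
component 1 a $(2,1)$ multipole of known type. Then the direction is determined
for every $\psi$, as follows. Compute $c=|\cos\theta|$, $\lambda_1$ and
$\lambda_2$ from
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{lccc}
\toprule
component 1 & $c^2$ & $\lambda_1$ & $\lambda_2$\\
\midrule
mass (precessing) & $\dfrac1{2e^d-1}$ & $\dfrac{c(1-c^2)}{1+3c^2}$
 & $\dfrac{2c(1+c^2)}{1+3c^2}$\\
current (non-precessing) & $2e^{-d}-1$ & $-\dfrac{1-c^2}{c(3+c^2)}$
 & $\dfrac{2(1+c^2)}{c(3+c^2)}$\\
\bottomrule
\end{tabular}
\end{center}
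Then
\begin{equation}\label{eq:z0}
z_0=\frac{\lambda_1\re z_1/\im z_1+\lambda_2\re z_2/\im z_2+i}
{\lambda_1/\im z_1+\lambda_2/\im z_2}.
\end{equation}
Among the four roots of
\begin{equation}\label{eq:quartic}
P_H(w)-z_0P_L(w)=0
\end{equation}
and their antipodes, exactly one has the observed delay. It is the direction of
the source.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{le:geo}, $d=|x_1-x_2|>0$. Consider a second explanation, with
direction $\n'$, values $x_1',x_2'$ and geodesic $\gamma'$. It has the same
$\tau$, $z_1$ and $z_2$. Only one geodesic passes through two distinct points,
so
\[
\gamma'(x)=\gamma(\delta\pm x),\qquad x_j=\delta\pm x_j',\qquad
[R(\n')]=\gamma(\delta)
\]
for some real $\delta$. Since $|x_1'-x_2'|=d$, Lemma~\ref{le:count} confines
$\delta$ to a countable set. This set depends on $x_1$ and $x_2$, but not on
$\psi$.

Fix $\delta\ne0$ in it. As $\psi$ varies, $\gamma(\delta)$ moves uniformly
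around the hyperbolic circle of radius $|\delta|$ centered at $z_0$. By
Lemma~\ref{le:ring}, only finitely many points of that circle are values of
$[R]$ on the delay ring. So this $\delta$ is possible for only finitely many
$\psi$. Outside a countable set of angles we must therefore have $\delta=0$.
Then $[R(\n')]=z_0$, and Theorem~\ref{th:sky} gives $\n'=\n$.

(b) By \eqref{eq:quad}, $e^d=(1+c^2)/(2c^2)$ in the mass case and
$e^d=2/(1+c^2)$ in the current case. This gives $c^2$. Next define
\[
G(z)=\frac1{\im z}\begin{pmatrix}|z|^2&\re z\\ \re z&1\end{pmatrix}.
\]
For $z=[f_H/f_L]$, this is the matrix
$\re(ff^\dagger)=F\diag(1,\varepsilon^2)F^T$ normalized to unit determinant.
Thus
\begin{equation}\label{eq:G}
G(\gamma(x))=|\det F|^{-1}\,F\diag(e^{-x},e^{x})F^T .
\end{equation}
In both cases, substitution of \eqref{eq:quad} shows that the tabulated weights
satisfy
\[
\lambda_1|\varepsilon_1|+\lambda_2|\varepsilon_2|=1,\qquad
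\lambda_1/|\varepsilon_1|+\lambda_2/|\varepsilon_2|=1 .
\]
By \eqref{eq:geo} and \eqref{eq:G}, it follows that
\begin{equation}\label{eq:lin}
G(z_0)=\lambda_1G(z_1)+\lambda_2G(z_2).
\end{equation}
Since $z=(G_{12}+i)/G_{22}$, this is \eqref{eq:z0}. The directions with
$[R]=z_0$ are the roots of \eqref{eq:quartic} and their antipodes, and
Theorem~\ref{th:sky} singles out one of them.
\end{proof}

In part (b) the inclination is found before the direction, from the distance $d$
alone. It needs no pattern functions, and it is unaffected by constant real gain
errors in either detector.

\subsection{Without a law for the ellipticities}

The direct two-component extension of the L2D+PMR form leaves both
ellipticities free. Even this reduces the ring to a finite set.

\begin{proposition}\label{pr:eight}
Let $\sin2(\sigma_H+\sigma_L)\ne0$ and let $F$ be invertible. The records of two
separated, regular, coaxial components with
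$|\varepsilon_1|\ne|\varepsilon_2|$ can be produced by coaxial components from
at most eight directions.
\end{proposition}

\begin{proof}
We may assume $|\tau|<T$, since otherwise the ring is a point. The geodesic
through $z_1$ and $z_2$ has an equation $p_2|z|^2+2p_1\re z+p_0=0$, with real
coefficients and $p_1^2>p_0p_2$. By Lemma~\ref{le:geo}, a compatible direction
satisfies
\[
p_2|P_H|^2+2p_1\re(P_H\bar P_L)+p_0|P_L|^2=0 .
\]
On the ring $w=re^{i\varphi}$, the left side is a trigonometric polynomial of
degree at most four. By \eqref{eq:P}, its coefficient of $e^{4i\varphi}$ is
\[
\tfrac14r^4\big(p_2\bar a_H^2+2p_1\bar a_H\bar a_L+p_0\bar a_L^2\big).
\]
This quadratic form splits into real linear factors, while $a_H/a_L$ is not real
by \eqref{eq:id1}. So the coefficient is nonzero, and there are at most eight
zeros.
\end{proof}

\subsection{Without separating the components}

For precession with constant opening angle, separation can be dropped if the
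delay is known. Let $\xi(t)$ be the stereographic coordinate of the suitably
oriented orbital axis in the frame $(\mathbf e_1,\mathbf e_2,\n)$. The radiating
quadrupole of a circular binary is the real part of a multiple of
$\mathbf e(\xi)\mathbf e(\xi)$, so
\[
s_+=\re\big[u\,(1+\xi^4)\big],\qquad s_\times=\re\big[iu\,(1-\xi^4)\big].
\]
We call this wave \emph{conical} if $\xi(t)$ stays on a circle $\Gamma$ and both
brackets have only positive frequencies. The latter is the usual approximation
of precession slower than the orbit. The amplitude, orbital phase and precession
rate are otherwise free. The analytic signals of the full records obey
\begin{equation}\label{eq:cone}
z(t)\equiv\frac{h_H(t+\tau)}{h_L(t)}=\chi(\xi(t)),\qquad
\chi(\xi)=\frac{\mathcal F_H+\bar{\mathcal F}_H\,\xi^4}
{\mathcal F_L+\bar{\mathcal F}_L\,\xi^4}.
\end{equation}
We assume $\Gamma\ne-\Gamma$. This excludes only cones centered on the line of
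sight and planes containing it.

\begin{theorem}\label{th:cone}
Let the pair not be mirror symmetric, and let a conical wave with
$\Gamma\neq-\Gamma$ arrive from $\n\notin\Sigma$. If $z(t)$ traces an arc,
however short, then no conical wave from another direction of the same delay ring
gives the same records.
\end{theorem}

\begin{proof}
Let $J$ be the M\"obius map with $J(\xi)=\bar\xi$ precisely on $\Gamma$, that
is, its Schwarz function \citep{Davis74}. Let $\chi^*$ be $\chi$ with conjugated
coefficients. The image of
\[
\Psi(\xi)=\big(\chi(\xi),\ \chi^*(J(\xi))\big)
\]
is an irreducible algebraic curve. It contains the infinitely many observed
points $(z(t),\overline{z(t)})$, which therefore determine it.

Since $F$ is invertible, $\chi$ is a M\"obius function of $\xi^4$. So
$\Psi(\xi')=\Psi(\xi)$ requires $\xi'=i^p\xi$ and $J(\xi')=i^qJ(\xi)$. If this
happened with $\xi'\ne\xi$ for infinitely many $\xi$, then
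$J(i^p\xi)\equiv i^qJ(\xi)$ for some $p\in\{1,2,3\}$ and some $q$. The two
rotations would be conjugate, hence of equal order. Squaring them if $p$ is odd
gives $J(-\xi)\equiv-J(\xi)$, and so $\Gamma=-\Gamma$, which is excluded. Thus
$\Psi$ is birational onto its image.

A second explanation has a nonconstant map $\hat\chi$, which also has degree
four. Its map $\hat\Psi$ has the same image as $\Psi$. Hence
$\hat\Psi=\Psi\circ g$ with $g$ rational, and $\hat\chi=\chi\circ g$ forces
$\deg g=1$. So $\hat\chi$ and $\chi$ have the same critical values. Those of
$\chi$ are $\chi(0)=R(\n)$ and $\chi(\infty)=\overline{R(\n)}$. The two
directions therefore have the same $[R]$, and Theorem~\ref{th:sky} applies.
\end{proof}

\section{Stability and confidence regions}\label{sec:noise}

\subsection{Errors in the ratios}

For the precession harmonics, \eqref{eq:z0} does not amplify hyperbolic errors.
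This holds whether they come from noise, imperfect separation or corrections to
\eqref{eq:quad}.

\begin{proposition}\label{pr:stab}
In the mass case, let \eqref{eq:z0} send $(z_1,z_2)$ to $z_0$ and $(z_1',z_2')$
to $z_0'$. Then
\[
\dist(z_0,z_0')\le\dist(z_2,z_2')+\tfrac12\dist(z_1,z_1').
\]
\end{proposition}

\begin{proof}
The point $z_0$ lies on the segment from $z_2$ to $z_1$, at distance
$\log[(1+c^2)/2c]$ from $z_2$. The derivative of this distance with respect to
$d$ is $(1-c^2)/2$. Infinitesimal displacements along $\gamma$, in hyperbolic
length, therefore satisfy
\[
\delta_0^\parallel=\tfrac12(1+c^2)\,\delta_2^\parallel
+\tfrac12(1-c^2)\,\delta_1^\parallel .
\]
Transverse displacements leave $d$ unchanged to first order. A transverse
displacement $\delta^\perp$ changes $G$ by
$\delta^\perp|\det F|^{-1}F
\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)F^T$
at every point of $\gamma$. So \eqref{eq:lin} gives
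$\delta_0^\perp=\lambda_2\delta_2^\perp+\lambda_1\delta_1^\perp$.

We have $0\le\lambda_1\le(1-c^2)/2$. Also $0\le\lambda_2\le1$, because
$1+3c^2-2c(1+c^2)=(1-c)(1-c+2c^2)\ge0$. Hence
\begin{equation}\label{eq:inf}
|\delta_0|\le|\delta_2|+\tfrac12\sin^2\!\theta\,|\delta_1| .
\end{equation}
Move $z_2$ to $z_2'$ and then $z_1$ to $z_1'$ along geodesics, and integrate.
On each leg the two points coincide at most once, and \eqref{eq:z0} is
continuous there.
\end{proof}

By \eqref{eq:inf}, the error of the $m=1$ harmonic, usually the weaker one, is
suppressed by $\tfrac12\sin^2\theta$. Since $R$ is conformal, the resulting
angular error is, to first order,
$2\,|\im R|\,|\delta_0|/[(1+|w|^2)\,|R'(w)|]$.

\subsection{Regions with guaranteed coverage}

Consider either case of Theorem~\ref{th:main}(b), with strains $v_X$ equal to
signal plus noise. We implement separation by $N$ linearly independent filters
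$q_a$, chosen independently of the noise. Their spectra lie in a compact band of
positive frequencies where the noise spectra are positive and bounded. Each
filter is assigned to a component $j(a)\in\{1,2\}$ and is orthogonal to the rest
of the wave. It need not match its own component. For a trial delay $\tau'$, the
outputs are
\[
y_{Ha}(\tau')=\int v_H(t+\tau')\,\bar q_a(t)\,dt,\qquad
y_{La}=\int v_L(t)\,\bar q_a(t)\,dt .
\]
Their noise parts are independent circular Gaussian vectors, with positive
definite covariances $K_H$ and $K_L$ that do not depend on $\tau'$.

Take trial parameters $(\n',\theta',\psi')$ with invertible response and
$0<c'<1$. Let $f_j'$ be the corresponding response vectors, normalized to unit
length, and put $E_X=\diag(f'_{j(a)X})$. Define
\[
r=E_L\,y_H(\tau(\n'))-E_H\,y_L,\qquad
Q=2\,r^\dagger\big(E_LK_HE_L^\dagger+E_HK_LE_H^\dagger\big)^{-1}r .
\]
This is a null combination in the sense of \citet{GT89}, formed for each
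component, and we invert it as in \citet{Fieller54}. Let $\mathcal C$ consist of
the $\n'$ for which, for some $\theta'$ and $\psi'$, $Q$ is at most the
$1-\alpha$ quantile of $\chi^2_{2N}$.

Write $m_X^{(j)}$ for the noise-free outputs of the filters assigned to $j$. We
say that the filters \emph{resolve the signal} if $m_L^{(1)}$ and $m_L^{(2)}$
are nonzero and, for some $\kappa_0>0$,
\begin{equation}\label{eq:resolve}
\min_{\zeta\in\mathbb C}\big\|m_H^{(2)}(\tau')-\zeta\,m_L^{(2)}\big\|
\ge\kappa_0|\tau'-\tau|\qquad\text{for }|\tau'|\le T .
\end{equation}
This says that they can tell a time shift from a change of amplitude and phase.

\begin{theorem}\label{th:noise}
For every source with invertible $F$ and $0<c<1$, and at every SNR,
$\Pr(\n\in\mathcal C)\ge1-\alpha$. Suppose also that the pair is not mirror
symmetric, that $\n\notin\Sigma$, and that the filters resolve the signal. If
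the wave is rescaled to network SNR $\rho$, then
\[
\mathbb E|\mathcal C|\le A/\rho^2,
\]
with $A$ independent of $\rho$.
\end{theorem}

\begin{proof}
At the true parameters the signal cancels in $r$, so $Q$ has exactly the
$\chi^2_{2N}$ distribution. This proves coverage.

Normalize the $m_X^{(j)}$ to unit SNR. Let $Z$ be one plus the supremum, over
$|\tau'|\le T$, of the norm of the noise in $(y_H(\tau'),y_L)$. This noise is a
band-limited stationary process in $\tau'$, so $\mathbb EZ^2<\infty$. Put
$\Delta=Z/\rho$. The constants implied below depend on neither $\rho$ nor the
noise realization.

The covariance in $Q$ is uniformly bounded. Every accepted trial therefore
satisfies
\begin{equation}\label{eq:acc}
f'_{jL}\,m_H^{(j)}(\tau')-f'_{jH}\,m_L^{(j)}=O(\Delta),\qquad j=1,2 .
\end{equation}
Suppose $\Delta$ is below a sufficiently small constant. Since $f_j'$ is a unit
vector and $m_L^{(j)}\ne0$, \eqref{eq:acc} bounds $|f'_{jL}|$ away from zero.
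Then \eqref{eq:resolve} gives $\tau'-\tau=O(\Delta)$. Hence
$m_H^{(j)}(\tau')=(f_{jH}/f_{jL})\,m_L^{(j)}+O(\Delta)$, and \eqref{eq:acc}
gives $z_j'-z_j=O(\Delta)$.

Formula \eqref{eq:z0} is smooth near the true ratios and also holds for the
trial parameters. So $[R(\n')]-z_0=O(\Delta)$. The continuous map $(\tau,[R])$
on the compact sky takes its true value only at $\n$, and $R$ is locally
invertible there. Thus $\n'$ lies within an angle $O(\Delta)$ of $\n$, and
$|\mathcal C|=O(\Delta^2)$. If $\Delta$ is not small, the same bound follows
from $|\mathcal C|\le4\pi$. Taking expectations completes the proof.
\end{proof}

The exponent cannot be improved for band-limited signals, even with a known
waveform. Moving the source by a small angle $\delta$ changes the signal by
$O(\rho\delta)$ in the noise-weighted norm. As in Theorem~\ref{th:one}, a valid
region must then contain each point of a disc of radius of order $1/\rho$ with
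probability at least $(1-\alpha)/2$.

\section{Reconstruction of the spin-2 polarization modes}\label{sec:pm}

Once Theorem~\ref{th:main} or \ref{th:cone} has fixed $\n$, the PMs in any
chosen frame are uniquely given by
\begin{equation}\label{eq:inv}
\begin{pmatrix}s_+(t)\\ s_\times(t)\end{pmatrix}
=F(\n,\psi)^{-1}\begin{pmatrix}s_H(t+\tau)\\ s_L(t)\end{pmatrix}.
\end{equation}
This recovers the entire spin-2 wave. The multipole hypothesis is needed only
for the part used in the localization, which may be a stretch of the inspiral.
Nothing is assumed about the form of the merger.

Suppose \eqref{eq:inv} is applied with estimates $\hat F$ and $\hat\tau$ to
signals with errors $e=(e_H,e_L)$. Subtracting \eqref{eq:resp} gives, for
$s=(s_+,s_\times)$ in the $L^2$ norm,
\[
\|\hat s-s\|\le\|\hat F^{-1}\|
\Big(\|e\|+\|\hat F-F\|\,\|s\|+|\hat\tau-\tau|\,\|\dot s_H\|\Big).
\]
Take any direction in $\mathcal C$, with the frame chosen smoothly near $\n$.
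The proof of Theorem~\ref{th:noise} shows that $\hat F-F$ and $\hat\tau-\tau$
are of order $1/\rho$ in probability. For band-limited signals with $\|e\|$
bounded in probability, the relative error of the PMs is of the same order.

\section{Testing for modes of other spin}\label{sec:test}

Equation \eqref{eq:inv} assigns spin-2 modes to any two denoised signals,
including those of a purely scalar wave. Projecting these modes back returns the
same signals. The residual is then just the denoising residual, and its
noise-like character says nothing about spin. Null-stream tests avoid this by
using a third detector \citep{Pang20} or by restricting the number of
independent basis waveforms \citep{Wong21}.

A multipole pair supplies five real observables, $(z_1,z_2,\tau)$, for the four
parameters $(\n,\theta,\psi)$. The remaining constraint detects even an extra
mode with the same time dependence as a spin-2 component.

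\begin{theorem}\label{th:test}
Consider a separated multipole pair with invertible $F$. Add to component 2 a
scalar or vector mode $\re(\kappa u_2)$, with the same delay and with real
pattern functions $(g_H,g_L)\ne(0,0)$. For almost every $\kappa\in\mathbb C$, no
spin-2 multipole pair from any direction reproduces the records.
\end{theorem}

\begin{proof}
The values of $\tau$ and $z_1$ are unchanged. The second ratio becomes
\[
\frac{f_{2H}+\kappa g_H}{f_{2L}+\kappa g_L}.
\]
This is a nonconstant M\"obius function of $\kappa$, because $f_{2H}/f_{2L}$ is
not real. So it suffices to show that the values $z_2\in\mathbb H$ compatible
with $\tau$ and $z_1$ form a null set. That set is $\sigma$-compact, hence
measurable.

Use hyperbolic polar coordinates about $z_1$. A compatible $z_2$ at radius $d>0$
requires a multipole pair with $|x_1'-x_2'|=d$. It also requires a direction
$\n'$ on the ring such that $[R(\n')]$ lies on the geodesic through $z_1$ and
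$z_2$, at distance $|x_1'|$ from $z_1$.

By Lemma~\ref{le:count}, only countably many $d$ allow $|x_1'|=0$ or
$|x_1'|=\dist(z_1,z_0)$. For any other $d$, the same lemma leaves countably many
values of $|x_1'|$. For each of them, Lemma~\ref{le:ring} leaves finitely many
$\n'$, and so finitely many $z_2$. Almost every circle about $z_1$ therefore
contains only countably many compatible points, and Fubini's theorem concludes
the proof.
\end{proof}

With noise, one rejects the quadrupole hypothesis of section~\ref{sec:noise}
when $\mathcal C$ is empty. By Theorem~\ref{th:noise}, the false alarm
probability is at most $\alpha$. A rejection may reflect a mode of other spin,
or a failure of the multipole or separation hypotheses.

\section{Final comments}\label{sec:final}

The goal of L2D+PMR can be reached with two detectors, provided the wave shows
more than one polarization state. One component leaves the delay ring
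undetermined. For LIGO, two coaxial components of different ellipticity leave at
most eight points. If they are multipoles about a common axis, a single point
remains for almost every source, and both PMs follow.

We do not give a new position for GW190521. Section~\ref{sec:one} shows that the
mono-component fit to the LIGO strains does not by itself constrain the position
along their delay ring. It therefore does not justify shrinking the
triangulation region to 250\,deg$^2$. \citet{Siegel23} found hints of both $m=2$
and $m=1$ quadrupole modes in the ringdown of this event. However, the signal
lasts only about four cycles, and the ringdown modes of a precessing system need
not be of pure mass or current type. We do not claim that it meets our
hypotheses.

The natural applications are loud, long inspirals with precession or unequal
masses. The constant in Theorem~\ref{th:noise} depends on the source and the
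filters. It can be large near $\Sigma$, for a weak second component, or where
the detectors respond almost alike, as the LIGO pair does over much of the sky.
The accuracy attainable with real noise and imperfectly separated components
remains to be measured.

\end{document}
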